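# Self-sustained Clusters in Equilibrium Spin Glasses: Exact Edges of the Cluster Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count, rigorously, the self-sustained clusters of a Gibbs sample of the Sherrington–Kirkpatrick (SK) model, including in the phase of full replica symmetry breaking. Both ends of the cluster entropy are governed by the density of local fields at zero, which the Parisi solution determines. We obtain the first two terms of the entropy of small clusters. We show that at every positive temperature a gap separates the whole system from the next largest cluster, and we find its sharp low-temperature width, of order $T^2/\ln^2T$. We also prove the predicted first-order transition in cluster size for strong ferromagnetic coupling, and find a branch of clusters that had been missed in the Ising ferromagnet.

---

The Parisi solution describes the overlaps between equilibrium configurations of the SK model [1]. It says less about the internal organization of one configuration. To probe this, Yeung and Saad [2] introduced *self-sustained clusters*: sets of spins each of which feels a stronger field from inside the set than from outside.

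Their replica-symmetric calculation draws spins uniformly at fixed magnetization and overlap, with no Boltzmann factor tying them to the couplings. For clusters of $rN$ spins in the spin-glass phase they reported the entropy

$$S(r)\approx\tfrac12H(r),\qquad H(r)=-r\ln r-(1-r)\ln(1-r),\tag{1}$$

whatever the temperature and the mean coupling. They also noted a gap below $r=1$ and predicted a first-order transition in the ferromagnet. Rocchi, Saad and Yeung included the Boltzmann factor for the 3-spin model, again with replica symmetry and above the Kauzmann temperature [3], and treated sparse graphs by message passing [4]. We know of no rigorous result on these clusters in a spin glass, and of no calculation with full replica symmetry breaking.

In this Letter we work with the true Gibbs measure and assume no ansatz. Equation (1) turns out to have the correct leading term as $r\to0$, and its independence of the mean coupling is exact. Its next term, its behavior near $r=1$ and its independence of temperature all need correction. We treat the Ising model first and the SK model second. The proofs for the SK model are in the *Supplementary Information* (SI).

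*Models* – The Hamiltonian is $\mathcal H=-\sum_{i<j}J_{ij}s_is_j$, with $J_{ij}=J_{ji}$ and $J_{ii}=0$. In the Ising model $J_{ij}=J_0/N$. In the SK model the couplings are independent Gaussians of mean $J_0/N$ and variance $1/N$, and $s$ is drawn from $e^{-\beta\mathcal H}/Z_\beta(J)$, with $\beta=1/T$. For $J_0\ge0$ the spin-glass phase is $T<1$, $J_0<1$. "With high probability" (w.h.p.) refers to the joint law of $(J,s)$ as $N\to\infty$, with all other parameters fixed. Integer parts are omitted.

Let $\mu$ be the Parisi measure at $J_0=0$ and put $\alpha(t)=\mu([0,t])$. Define $\Psi$ and the diffusion $Y$ by

$$\partial_t\Psi+\tfrac{\beta^2}{2}(\Psi_{yy}+\alpha\Psi_y^2)=0,\quad \Psi(1,y)=\ln\cosh y,\qquad dY_t=\beta^2\alpha\,\Psi_y(t,Y_t)\,dt+\beta\,dB_t,\quad Y_0=0.\tag{2}$$

We write $\rho_0$ for the density of $Y_1/\beta$ at zero. For $T\ge1$ one has $\mu=\delta_0$ and $\rho_0=e^{-\beta^2/2}/\sqrt{2\pi}$.

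*Self-sustained clusters* – For $i\in\mathcal C$ let $u_i=\sum_{j\in\mathcal C}J_{ij}s_j$ and $v_i=\sum_{j\notin\mathcal C}J_{ij}s_j$. The set $\mathcal C$ is a cluster if $|u_i|>|v_i|$ for all $i\in\mathcal C$. Let $\Omega_k$ be the number of clusters of size $k$, and let $S_N(r)=N^{-1}\ln\Omega_{rN}$.

Put $K_{ij}=s_iJ_{ij}s_j$, $K_i(X)=\sum_{j\in X}K_{ij}$, $h_i=\sum_jK_{ij}$ and $\tau_i=\operatorname{sgn}h_i$. Factoring $u_i^2-v_i^2$ gives two equivalent forms of the condition at site $i$:

$$\tau_iK_i(\mathcal C)>|h_i|/2\qquad\Longleftrightarrow\qquad\tau_iK_i(\mathcal C^c)<|h_i|/2.\tag{3}$$

*Ising Model* – Let the magnetization be $m>0$ and put $b=N^{-1}\sum_{j\in\mathcal C}s_j$. Up to $O(1/N)$, the cluster condition is $|b|>|m-b|$, that is, $b>m/2$. Sets with given $r$ and $b$ have entropy

$$\Sigma_m(r,b)=\sum_\pm\frac{1\pm m}{2}\,H\!\Big(\frac{r\pm b}{1\pm m}\Big).$$

This is concave in $b$, with maximum $H(r)$ at $b=rm$. Since $b\le r$,

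$$S_{\rm Ising}(r)=\begin{cases}-\infty,&0<r<m/2,\\ \Sigma_m(r,m/2),&m/2<r\le1/2,\\ H(r),&1/2<r\le1.\end{cases}\tag{4}$$

The middle branch is absent from [2], where no cluster smaller than $N/2$ was found. Its maximizer lies on the boundary $b=m/2$, which an interior saddle point does not detect. For example, with 75 up and 25 down spins, any 30 up spins form a cluster, because $29>20$.

*SK Model* – Our first result concerns all sizes.

**Theorem 1.** *Fix $T>0$. A statement about $(\Omega_k)_{k\le N}$ that holds w.h.p. for one $J_0\in(-1,1)$ holds w.h.p. for every $J_0\in(-1,1)$.*

By Eq. (3), a small cluster is built from spins whose field is of order $\sqrt r$. There are about $\rho_0\sqrt r\,N$ of these, and this is the origin of the factor $\frac12$ in Eq. (1) at small $r$.

**Theorem 2.** *Fix $T>0$ and $|J_0|<1$. For every sufficiently small $r>0$, w.h.p.*

$$S_N(r)=\frac r2\ln\frac1r+r\Big[1+\ln\Big(\sqrt{\tfrac8\pi}\,\rho_0\Big)\Big]+O(r^{10/9}).\tag{5}$$

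*For arbitrary $J_0$, $S_N(r)=\frac r2\ln\frac1r+O(r)$. The implied constants depend only on $T$ and $J_0$.*

The same weak-field spins obstruct large clusters, since a small excluded set can outweigh their fields. Let $\Phi$ be the standard normal distribution function, and put

$$I=-\int_0^\infty\ln\Phi(a)\,da,\qquad \lambda(\delta)=\frac{4I\rho_0}{\sqrt\delta\,\ln(1/\delta)}.$$

**Theorem 3.** *(a) For all $T>0$ and $J_0$ there is $\delta_0>0$ such that w.h.p. $\Omega_k=0$ for every $(1-\delta_0)N\le k\le N-1$.*

*(b) For each $\kappa\in(0,1)$ there is $c_\kappa>0$ with the following property. Let $T>0$, $|J_0|<1$ and $0<\delta\le c_\kappa\min(1,T^2)$. If $\lambda(\delta)\ge1+\kappa$, then w.h.p. $\Omega_k=0$ for every $(1-\delta)N\le k\le N-1$. If $\lambda(\delta)\le1-\kappa$, then w.h.p.*

$$\Big|S_N(1-\delta)-\Big(\delta\ln\frac1\delta-4I\rho_0\sqrt\delta\Big)\Big|\le\kappa\,\delta\ln\frac1\delta.\tag{6}$$

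In SI Sec. 5 we also prove that

$$T/9\le\rho_0\le\min(T/2,\,1/3)\qquad\text{for all }T<1.\tag{7}$$

Equation (1) would make the bracket in Eq. (5) equal to $\frac12$. By Eq. (7), the bracket is below $0.37$ throughout the spin-glass phase, and it diverges like $\ln T$ as $T\to0$.

Theorem 3 also locates the edge of the gap. Solving $\lambda=1$ shows that the largest cluster other than the whole system omits $\delta_cN$ spins, where

$$\delta_c=(1+o(1))\left(\frac{2I\rho_0}{\ln(1/T)}\right)^2\asymp\frac{T^2}{\ln^2T}\qquad(N\to\infty,\text{ then }T\to0).\tag{8}$$

Part (b) applies here because $\delta_c/T^2\to0$. For $\delta_c\ll\delta\ll T^2$ the entropy is asymptotic to $\delta\ln(1/\delta)$, twice the value in Eq. (1). The gap is present in the paramagnet and closes deep in the glass, so it does not by itself signal ergodicity breaking.

We turn to the ferromagnet, and write $m$ for the magnetization of $s$.

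**Theorem 4.** *Let $J_0>0$. W.h.p. the following hold for all configurations $s$ simultaneously.*

*(a) No cluster has a size $rN$ with $J_0\sqrt r\,(|m|-2r)>3$.*

*(b) Given $\kappa>0$, if $J_0\ge J_*(\kappa)$, $|m|\ge\kappa$ and $|m|/2+\kappa\le r\le1-\kappa$, then $|S_N(r)-S_{\rm Ising}(r)|\le\kappa$, with Eq. (4) evaluated at $|m|$.*

At fixed $T$, a Gibbs sample has $|m|\to1$ as $J_0\to\infty$ (SI Sec. 6). For large $J_0$ the window $10/J_0^2\le r\le\frac12-o(1)$ is therefore empty. There are exponentially many clusters below it, by Theorem 2, and above it, by Theorem 4(b). Under the weight $e^{\gamma|\mathcal C|}$, the dominant size must jump across this window as $\gamma$ increases. This is the first-order transition predicted in [2].

*Summary* – We have proved sharp laws at both ends of the cluster entropy, Eqs. (5), (6) and (8), in the phase of full replica symmetry breaking. We have also established the gap below the whole system, the ferromagnetic transition and the complete Ising entropy. The main tool is a coupling: given its row sums, the matrix $K$ is within $O(1/N)$ *per entry* of a Gaussian matrix, at every positive temperature. We have not determined $S(r)$ at intermediate $r$ in the glass, nor the value of $J_0$ at which the ferromagnetic window first opens.

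---

# Supplementary Information

Let $\mathbb G$ be the law of a symmetric matrix with zero diagonal and independent $\mathcal N(0,1/N)$ entries above it. Such matrices carry the inner product $\sum_{i<j}M_{ij}M'_{ij}$. Put $\Lambda=1+2\beta+|J_0|$. The constants $c,C$ are absolute unless stated otherwise, and $z,z_i$ are independent standard Gaussians.

## 1. Derivation of the Gaussian coupling

The partition function is gauge invariant. Summing over $s$ therefore shows that $K$ has the following density with respect to $\mathbb G$:

$$f(K)=e^{-(N-1)J_0^2/4}\;e^{\beta\sum_{i<j}K_{ij}}\,\frac{Z_{J_0}(K)}{Z_\beta(K)},\qquad\Big|\frac{\partial\ln f}{\partial K_{ij}}\Big|\le\Lambda.\tag{S1}$$

*Proof of Theorem 1.* This is Nishimori's gauge argument [5]. The likelihood ratio of $K$ at $J_0$, relative to $J_0=0$, is $Z_{J_0}(K)/\int Z_{J_0}d\mathbb G$. It is gauge invariant, so in the model with $J_0=0$ it has the same law as under $\mathbb G$. For $|J_0|<1$ that law converges to a lognormal of mean one [6]. Le Cam's first lemma gives mutual contiguity, and $(\Omega_k)$ is a function of $K$. ∎

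The next lemma is Föllmer's construction [7]. See [8] for related transport bounds.

**Lemma 1.** *Let $g$ be a smooth positive probability density with respect to $\mathcal N(0,\mathrm{Id}/N)$ on a Euclidean space. Suppose $\nabla\ln g$ takes values in a compact convex set $\mathcal K$. Then the weighted law and the Gaussian law can be coupled so that the difference of the samples lies in $\mathcal K/N$.*

*Proof.* Let $V$ be a Brownian motion of variance $1/N$ per unit time, and put $g_t(y)=\mathbb E\,g(y+V_{1-t})$. Weight its law by $g(V_1)$. By Girsanov's theorem, $V_1-N^{-1}\int_0^1\nabla\ln g_t(V_t)\,dt$ then has law $\mathcal N(0,\mathrm{Id}/N)$. Each $\nabla\ln g_t$ is a weighted average of values of $\nabla\ln g$, so it lies in $\mathcal K$. ∎

**Lemma 2.** *One can construct $K$ together with a matrix $W\sim\mathbb G$, independent of $h$, so that w.h.p. the following holds. For every $x\in\{1/N,\dots,1\}$ there is a set $B_x$ of at most $x^2N$ sites such that, whenever $|X|=xN$ and $i\notin B_x$,*

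$$|K_i(X)-W_i(X)|\le\epsilon_x\sqrt x,\qquad \epsilon_x=C\sqrt x\,\big(\Lambda+\sqrt{\ln(e/x)}\big).$$

*Proof.* For $y\in\mathbb R^N$ and $i\ne j$ put

$$L(y)_{ij}=\frac{y_i+y_j}{N-2}-\frac{\sum_ly_l}{(N-1)(N-2)}.$$

This matrix has row sums $y$ and is orthogonal to all matrices with zero row sums. So $\Pi M=M-L(M\mathbf 1)$ is the orthogonal projection onto the latter. For $N\ge6$, $\Pi$ increases the largest absolute entry by a factor of at most 5.

Apply Lemma 1 to the law of $\Pi K$ given $h$. This gives $\Pi K=W^\circ+E$ with $|E_{ij}|\le5\Lambda/N$, where $W^\circ$ is a projected Gaussian whatever the value of $h$. Let $\xi$ be an independent vector distributed as the row sums under $\mathbb G$, and put $W=W^\circ+L(\xi)$. Then $W\sim\mathbb G$, $W$ is independent of $h$, and

$$K=W+L(h-\xi)+E.\tag{S2}$$

The covariance of $\xi$ is $(1-2/N)\mathrm{Id}+\mathbf 1\mathbf 1^T/N\preceq2\,\mathrm{Id}$. A signed sum of $n$ of its coordinates therefore exceeds $4n\sqrt{\ln(eN/n)}$ with probability at most $(eN/n)^{-4n}$. There are at most $(eN/n)^{2n}$ such sums. Moreover, Lemma 1 applied to all of $K$ puts $h$ within $\Lambda$, in each coordinate, of a vector with the law of $\xi$. Hence w.h.p.

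$$\frac1{|X|}\sum_{j\in X}|h_j-\xi_j|\le\Lambda+8\sqrt{\ln(eN/|X|)}\qquad\text{for all }X\ne\emptyset.\tag{S3}$$

Let $B_x=\{i:|h_i-\xi_i|>\Lambda+8\sqrt{\ln(e/x^2)}\}$. Applying (S3) to $B_x$ gives $|B_x|\le x^2N$. To finish, sum (S2) over $j\in X$ and apply (S3) to $X$ and to the whole system. ∎

**Lemma 3.** *There is a random probability density $\rho_N$ such that w.h.p.:*

*(i) $e^{-4\Lambda|y|-y^2}\le\rho_N(y)/\rho_N(0)\le e^{4\Lambda|y|-y^2/2}$ for all $y$, and hence $c_\Lambda\le\rho_N(0)\le C_\Lambda$;*

*(ii) the distribution function of $\rho_N$ and the empirical distribution function of the $h_i$ differ by $o(1)$ uniformly;*

*(iii) for each $1\le d\le N$, at least $c_\Lambda\sqrt{dN}$ sites have $|h_i|\le\sqrt{d/N}$.*

*Proof.* Relative to the law of $\xi$, the vector $h$ has density $e^{\psi(h)}=\mathbb E_{W^\circ}f(L(h)+W^\circ)$. For a coordinate vector $e_l$ one has $\sum_{i<j}|L(e_l)_{ij}|=3/2$. Thus $|\partial_l\psi|\le3\Lambda/2$.

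Represent the reference law as $h_i=\zeta+\sigma z_i$, with $\zeta\sim\mathcal N(0,1/N)$ and $\sigma^2=1-2/N$, and weight it by $e^{\psi(h)}$. The resulting weight on $\zeta$ has logarithmic derivative at most $3\Lambda N/2$ in modulus. By Lemma 1, $|\zeta|\le2\Lambda$ w.h.p.

Let $\rho^{(i)}$ be the density of $h_i$ given $\zeta,h_1,\dots,h_{i-1}$. Integrating out later coordinates preserves the Lipschitz bound. So for $|\zeta|\le2\Lambda$ and large $N$,

$$|(\ln\rho^{(i)})'(y)+y/\sigma^2|\le4\Lambda.$$

This gives (i) for each $\rho^{(i)}$, and hence for $\rho_N=N^{-1}\sum_i\rho^{(i)}$. Azuma's inequality for $\sum_i(1_{h_i\le y}-\int_{-\infty}^y\rho^{(i)})$, on a grid of values of $y$, gives (ii). The count in (iii) dominates a binomial variable with mean of order $\sqrt{dN}$. Chernoff's bound, summed over $d$, gives (iii). ∎

Section 5 shows that $\rho_N(0)\to\rho_0$ in probability when $|J_0|<1$.

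## 2. Derivation of exact clusters from Gaussian counts

A cluster must satisfy its condition at every site. We first show that a few failing sites can be removed without setting off an avalanche.

**Lemma 4.** *W.h.p. the following holds for all $s$, all sets $B\subset X$ and all integers $n=\omega N\ge1$ with $2|B|\le n\le|X|$. There is a set $F$ of exactly $n$ sites, with $B\subset F\subset X$, such that*

$$|K_i(F)|\le|J_0|\,\omega+C\sqrt{\omega\ln(e/\omega)}\qquad\text{for all }i\in X\setminus F.$$

*Proof.* Put $\theta(k)=5\sqrt{(k/N)\ln(eN/k)}$. Say that a set $F$ of size $k$ *disturbs* $i\notin F$ if $|\sum_{j\in F}(J_{ij}-J_0/N)s_j|>\theta(k)$.

For fixed $F$ and fixed spins on it, these sums are independent Gaussians of variance $k/N$. A given set of $\lfloor k/2\rfloor+1$ sites is thus entirely disturbed with probability at most $(eN/k)^{-6k}$. There are at most $(eN/k)^{3k}$ choices of the two sets and the spins. So w.h.p. no set of any size $k$ disturbs more than $\lfloor k/2\rfloor$ sites.

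Let $n_0=n$, $k_l=\lceil n_l/2\rceil$ and $n_{l+1}=\lfloor n_l/2\rfloor$. Remove from $X$ disjoint batches of sizes $k_0,k_1,\dots$, which sum to $n$. Let the first batch contain $B$. Let each later batch contain all remaining sites disturbed by its predecessor, which is possible because $\lfloor k_l/2\rfloor\le k_{l+1}$. The last nonempty batch has one site and disturbs none.

No surviving site is disturbed by any batch. Since $k_l\le2^{-l}n$, we have $\sum_l\theta(k_l)\le C\sqrt{\omega\ln(e/\omega)}$. ∎

For $|X|=xN$ put

$$a_i=\frac{|h_i|}{2\sqrt x},\qquad y_i(X)=\frac{\tau_iW_i(X)}{\sqrt x}.$$

Call $X$ *$\epsilon$-inner* if $y_i(X)\ge a_i+\epsilon$ for all $i\in X$. Call it *$\epsilon$-outer* if $y_i(X)\le a_i-\epsilon$ for all $i\notin X$.

For $\epsilon\ge\epsilon_x$, Eq. (3) and Lemma 2 show that a cluster satisfies the $(-\epsilon)$-inner inequalities outside $B_x$. Likewise the complement of a cluster satisfies the $(-\epsilon)$-outer inequalities outside $B_x$. This will give the upper bounds.

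For the lower bounds we strengthen a second-moment estimate by concentration. That idea is due to Frieze [9], and related arguments for local optima appear in [10].

**Lemma 5.** *Let $\epsilon,\eta>0$ and $0<\omega\le x\le\frac12$ satisfy*

$$\epsilon_x\le\frac\epsilon4,\qquad\omega\ge\frac{300\,\eta x}{\epsilon^2}+3x^2,\qquad\Lambda\omega+C\sqrt{\omega\ln(e/\omega)}\le\frac{\epsilon\sqrt x}4.\tag{S4}$$

*Suppose that, w.h.p. over $h$, there are at least $M$ $\epsilon$-inner sets of size $xN$ with $\mathbb G$-probability at least $e^{-\eta xN}$. Then w.h.p. $\Omega_{(x-\omega)N}\ge Me^{-NH(\omega)}$. With $\epsilon$-outer sets, the same bound holds for $\Omega_{(1-x-\omega)N}$.*

*Proof.* Two sets at distance $\ell$ have $\mathbb G$-measures whose product is at most $e^{-N\ell^2/4}$ [11]. So w.h.p. $W$ lies within distance $\sqrt{8\eta x}$ of a matrix $W'$ that has $M$ such sets. For each of these sets,

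$$\sum_i\big(W_i(X)-W'_i(X)\big)^2\le16\,\eta x^2N.$$

At most $144\eta xN/\epsilon^2$ of the differences therefore exceed $\epsilon\sqrt x/3$ in modulus.

Use Lemma 4 to remove those sites and the sites of $B_x$, from $X$ in the inner case and from $X^c$ in the outer case. At each surviving site the total error is at most $(\frac13+\frac14+\frac14)\epsilon\sqrt x$, so Eq. (3) holds. Each resulting cluster comes from at most $\binom N{\omega N}$ sets $X$. ∎

## 3. Derivation of the small-cluster entropy

In this section constants may depend on $\Lambda$. Condition on $h$ and $\rho_N$. Let $x$ be small, $k=xN$ and $\epsilon=\pm x^{1/9}$.

As in the counting of metastable states [12], the vector $(W_i(X)/\sqrt x)_{i\in X}$ has the law of $(\sqrt{1-2/k}\,z_i+t)_i$, with an independent $t\sim\mathcal N(0,1/k)$. Given $t$, the inner inequalities are independent, with probabilities $p_i(t)$ that do not depend on $X$.

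Put $P(t)=\sum_{i\le N}p_i(t)$ and $A=\sqrt{8/\pi}\,\rho_N(0)\sqrt x\,N$. By Lemma 3(ii), uniformly in $t$,

$$P(t)=2\sqrt x\,N\sum_\pm\mathbb E\int_0^{(z\pm t-\epsilon)_+}\rho_N(\pm2\sqrt x\,a)\,da+o(N).$$

Since $k/A=O(\sqrt x)$, Lemma 3(i) gives

$$\begin{aligned}&cA\le P(t),\qquad P(t)+k\le A\,(1+t^2/2)\,e^{C|\epsilon|(1+|t|)}&&\text{for all }t,\\&P(t)-k\ge Ae^{-C|\epsilon|}&&\text{for }|t|\le|\epsilon|.\end{aligned}\tag{S5}$$

For the upper bound we used the identity $\mathbb E[(z+y)_+e^{b(z+y)}]=e^{by+b^2/2}\,\mathbb E(z+y+b)_+$ with $b=8\Lambda\sqrt x$, together with

$$\sum_\pm\mathbb E(z\pm t)_+=\mathbb E|z+t|\le\sqrt{2/\pi}\,(1+t^2/2).$$

Define $U_\pm=\mathbb E_t(P(t)\pm k)^k/k!$. The function $t^2/2-\ln(1+t^2/2)$ is nonnegative, and it exceeds $0.09\,t^2$ for $|t|\ge1$. Hence (S5) implies

$$\frac1N\ln U_\pm=x\ln\frac{eA}k+O(x^{10/9}),\qquad U_+\le U_-\,e^{C\sqrt x\,k}.\tag{S6}$$

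The second inequality compares the two integrands at each $t$.

Now fix a set $B$ with $|B|\le k$. The expected number of $k$-sets $X$ that satisfy the inner inequalities on $X\setminus B$ is at most

$$\sum_j\binom kj\,\mathbb E_t\frac{P(t)^{k-j}}{(k-j)!}\le U_+,\tag{S7}$$

where $j=|X\cap B|$ and we used $1/(k-j)!\le k^j/k!$.

*Upper bound.* Take $x=r$ and $\epsilon=-r^{1/9}$. There are at most $e^{NH(r^2)}$ possible sets $B_r$. By (S7) and Markov's inequality, w.h.p. $\Omega_k\le U_+e^{NH(r^2)+o(N)}$.

*Lower bound.* Take $\omega=r^{5/4}$, $x=r+\omega$ and $\epsilon=x^{1/9}$. Let $\mathcal M$ be the number of $\epsilon$-inner sets. Since $p_i\le1$, we have $\mathbb E\mathcal M\ge U_-$.

The event that $X$ is inner involves only entries of $W$ within $X\times X$. The inequalities for another set $X'$ on $X'\setminus X$ involve none of these entries. So (S7) with $B=X$ gives $\mathbb E\mathcal M^2\le U_+\,\mathbb E\mathcal M$. By (S6) and the Paley–Zygmund inequality, $\mathcal M\ge U_-/2$ with probability at least $e^{-\eta k}$, where $\eta=C\sqrt x$.

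Conditions (S4) hold for small $r$, because $\eta x/\epsilon^2=O(r^{23/18})\ll\omega$ and $\sqrt{\omega\ln(e/\omega)/x}=r^{1/8+o(1)}\ll\epsilon$. Lemma 5 gives $\Omega_{rN}\ge\frac12U_-e^{-NH(\omega)}$ w.h.p.

The two bounds and (S6) prove Eq. (5) for every $J_0$, with $\rho_N(0)$ in place of $\rho_0$. Lemma 3(i) and Sec. 5 then give Theorem 2. ∎

## 4. Derivation of the large-cluster entropy

Given $h$, the outer inequalities for a fixed set $X$ of size $d=xN$ are independent. The problem resembles a sparse perceptron with $0/1$ weights [13]. For $|\epsilon|\le0.1$ put

$$Q_\epsilon=-\frac1N\sum_{i\le N}\ln\Phi(a_i-\epsilon).$$

If $|J_0|<1$ and $\Lambda\sqrt x\le1$, Lemma 3(i) and (ii) give, uniformly in $x$,

$$Q_\epsilon=4\rho_0\sqrt x\,\big[I+O(|\epsilon|+\Lambda\sqrt x)\big]+o(1).\tag{S8}$$

### 4.1 Upper bounds

Let $\epsilon_x\le\epsilon\le0.1$. Each $(-\epsilon)$-outer inequality has probability at least $\frac12$. Hence the expected number of $d$-sets that violate at most $x^2N$ of them is bounded by

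$$\binom Nd\,e^{NH(x^2)}\,4^d\,e^{-NQ_{-\epsilon}}\le\exp N\Big[x\ln\frac1x+Cx-Q_{-\epsilon}\Big].\tag{S9}$$

On the event of Lemma 2, that number bounds $\Omega_{N-d}$.

Take $\epsilon=0.1$. Lemma 3(iii) gives $Q_{-\epsilon}\ge c_\Lambda\sqrt x$ for every $d\ge1$, after decreasing $c_\Lambda$. For $x\le\delta_0(\Lambda)$, (S9) is then at most $e^{-c_\Lambda\sqrt{dN}/2}$. Summing over $d$ proves Theorem 3(a).

For part (b), let $\epsilon$ be a small multiple of $\kappa$ and then choose $c_\kappa$ small. Equations (S8) and (S9) give the upper bound in Eq. (6). The function $\lambda$ is decreasing near zero. So if $\lambda(\delta)\ge1+\kappa$, then (S9) is exponentially small uniformly on $\delta_0\le x\le\delta$, and part (a) covers smaller $x$.

### 4.2 Lower bound

**Lemma 6.** *If $y,y'$ are jointly Gaussian and standard, with correlation $\varrho\in[0,1]$, and $a\ge-0.1$, then $\mathbb P(y\le a,\,y'\le a)\le\Phi(a)^{2-\varrho}$.*

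*Proof.* Put $p=\Phi(a)$ and $\ell=-\ln p$. The two sides agree at $\varrho=0$ and $\varrho=1$. Their derivatives in $\varrho$ are $e^{-a^2/(1+\varrho)}/(2\pi\sqrt{1-\varrho^2})$ and $\ell p^{2-\varrho}$. Let $D$ be the logarithm of the first derivative divided by the second. It suffices to show that $D$ changes sign only once, from negative to positive. We have

$$D'=\frac{\varrho}{1-\varrho^2}+\frac{a^2}{(1+\varrho)^2}-\ell.$$

If $a^2\ge\frac12$, then $D'\ge\frac12-\ell>0$.

If $a^2<\frac12$, then $D''\ge1-2a^2>0$, and we need only $D(0)<0$. The square $[-|a|,|a|]^2$ lies in a disc of radius $\sqrt2|a|$, so $(2p-1)^2\le1-e^{-a^2}$. Therefore

$$\frac{e^{-a^2}}{2\pi}\le\frac2\pi\,p(1-p)<\ell p^2.$$

The last step holds because $p\ell/(1-p)$ increases with $p$ and exceeds $0.66>2/\pi$ at $p=0.46<\Phi(-0.1)$. ∎

Assume $\lambda(\delta)\le1-\kappa$, and put $\omega=\delta^{1+\kappa/4}$ and $x=\delta-\omega$. By (S8), $Q_\epsilon\le(1-\kappa/2)\,x\ln(1/x)$.

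Let $V=\{i:a_i\ge\ln(1/x)\}$. By Lemma 3, the fraction of sites outside $V$ is at most $4\rho_0\,x^{1/2-8\Lambda\sqrt x}\ln(1/x)+o(1)$. Since $\rho_0\le1$, we get $|V|\ge N/2$ for small $c_\kappa$. On $V$ we have $\Phi(a_i-\epsilon)\ge e^{-x}$.

Let $\mathcal M$ count the $\epsilon$-outer $d$-subsets of $V$. Then $\mathbb E\mathcal M\ge\binom{|V|}de^{-NQ_\epsilon}$.

If $|X\cap X'|=j$, the pairs $(y_i(X),y_i(X'))$ with $i\notin X\cup X'$ are independent, each with correlation $j/d$. By Lemma 6, both sets are outer with probability at most $e^{4xd}e^{-(2-j/d)NQ_\epsilon}$. For a uniformly chosen pair, $j$ is hypergeometric, and its generating function is bounded by the binomial one. Hence

$$\frac{\mathbb E\mathcal M^2}{(\mathbb E\mathcal M)^2}\le e^{4xd}\,\mathbb E\,x^{-(1-\kappa/2)j}\le e^{4xd}\,(1+2x^{\kappa/2})^d.$$

So $\mathcal M\ge\frac12\mathbb E\mathcal M$ with probability at least $e^{-\eta d}$, where $\eta=7x^{\kappa/2}$. Conditions (S4) hold for small $c_\kappa$. Lemma 5 gives

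$$S_N(1-\delta)\ge x\ln\frac1{2x}-Q_\epsilon-H(\omega)-o(1).$$

With (S8), this is the lower bound in Eq. (6). ∎

## 5. Derivation of $\rho_0$

### 5.1 Identification

The relation between local fields and the diffusion (2) is familiar in physics [14]. The corresponding spin distributions of generic models are derived in [15]. For the SK model itself we use a theorem of Aronow and Lopatto [16, Theorem 1.2]: at $J_0=0$, the overlap array converges in law to that of the Ruelle cascade of $\mu$, with each replica multiplied by an independent fair sign.

By the contiguity proved in Sec. 1 we may take $J_0=0$. We may also change the variance of the couplings to $1/(N-2)$, since this has a likelihood ratio with bounded second moment.

Remove spins 1 and 2, and let $\langle\cdot\rangle$ be the Gibbs average of the remaining SK system. The cavity fields $g_1(s)$ and $g_2(s)$ are independent Gaussian processes whose covariance is the overlap. Let $F$ be smooth, even and compactly supported. Since $J_{12}\to0$,

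$$\mathbb E\,F(h_1)F(h_2)=\chi_N'(0)+o(1),\qquad\chi_N(\vartheta)=\mathbb E\ln\big\langle\cosh(\beta g_1)\cosh(\beta g_2)\,e^{\vartheta F(g_1)F(g_2)}\big\rangle.$$

The functional $\chi_N$ is continuous in the law of the overlap array, by truncation and polynomial approximation [17, proof of Theorem 1.3]. The random signs play no role, because the integrand is even. The cascade recursion [17, Theorem 2.9] identifies the limit of $\chi_N$. It is the value at the origin of the solution of the two-dimensional Parisi equation with terminal condition

$$\ln\cosh y_1+\ln\cosh y_2+\vartheta F(y_1/\beta)F(y_2/\beta).$$

At $\vartheta=0$ that solution is $\Psi(t,y_1)+\Psi(t,y_2)$. Its $\vartheta$-derivative there solves the backward equation of two independent copies of $Y$. Since $\chi_N$ is convex, $\chi_N'(0)\to(\mathbb EF(Y_1/\beta))^2$.

The same argument gives $\mathbb EF(h_1)\to\mathbb EF(Y_1/\beta)$. By exchangeability, the empirical law of the $|h_i|$ converges in probability to the law of $|Y_1|/\beta$. The density of $Y_1$ is even and continuous, and $\rho_N$ is equicontinuous at zero by Lemma 3(i). Thus $\rho_N(0)\to\rho_0$. ∎

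### 5.2 Bounds

Let $T<1$. We use the following results of Lopatto [18, Theorem 1.1, inequality (S4) and Sec. 2].

- The support of $\mu$ is an interval $[0,q]$. The optimality conditions then give $\mathbb E\operatorname{sech}^2Y_q=1-q$ and $\mathbb E\operatorname{sech}^4Y_q=T^2$.
- The density of $Y_q$ is $w(y)\cosh y$, with $w$ even and log-concave.
- With $v=\beta^2(1-q)$, the density of $Y_1$ is $e^{-v/2}\cosh y$ times the convolution of $w$ with $\mathcal N(0,v)$.

In particular $\int w\operatorname{sech}=1-q$, $\int w\operatorname{sech}^3=T^2$, and

$$\rho_0=\frac{\beta}{\sqrt{2\pi v}}\int w(y)\,e^{-v/2-y^2/(2v)}\,dy.\tag{S10}$$

Decreasing functions of $|y|$ are positively correlated under the probability measure $\pi^{-1}\operatorname{sech}y\,dy$. Apply this to $w$ and $\operatorname{sech}^2$ to get $T^2\ge(1-q)/2$. Also $T^2\le1-q$, so $1\le v\le2$.

For the upper bound,

$$e^{-v/2-y^2/(2v)}\cosh y=\tfrac12\sum_\pm e^{-(y\pm v)^2/(2v)}\le\tfrac12(1+e^{-1/2})<0.81.$$

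Hence $\rho_0\le0.81\sqrt{(1-q)/(2\pi)}\le\min(T/2,\,1/3)$.

For the lower bound, use the correlation inequality again, and then $\operatorname{sech}y\ge e^{-y^2/2}$:

$$\int w\,e^{-y^2/(2v)}\,dy\ge\int w\,e^{-y^2/2}\operatorname{sech}y\,dy\ge\frac{1-q}{\pi}\int e^{-y^2}dy=\frac{1-q}{\sqrt\pi}.$$

So $\rho_0\ge T\sqrt v\,e^{-v/2}/(\pi\sqrt2)\ge T/(\pi e)>T/9$. This proves Eq. (7). ∎

## 6. Derivation of the ferromagnetic limit

Write $J=J_0\mathbf 1\mathbf 1^T/N+R$. The standard bound on Wigner matrices gives $\|R\|\le2+o(1)$ w.h.p. Let $s_X$ equal $s$ on $X$ and vanish elsewhere. By symmetry take $m\ge0$. With $b$ as in the Ising model,

$$u_i=J_0b+(Rs_{\mathcal C})_i,\qquad v_i=J_0(m-b)+(Rs_{\mathcal C^c})_i.$$

For a cluster, taking Euclidean norms over $i\in\mathcal C$ gives

$$J_0\sqrt r\,\big(|m-b|-|b|\big)\le\|R\|\big(\sqrt r+\sqrt{1-r}\big)\le3.\tag{S11}$$

Since $|b|\le r$, Theorem 4(a) follows.

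For part (b), fix $0<\epsilon\le\kappa/2$ and let $J_0$ be large. We have $|m-b|-|b|\ge\min(m,\,m-2b)$, so (S11) forces $b\ge m/2-\epsilon$. Thus

$$S_N(r)\le\Sigma_m\big(r,\max(rm,\,m/2-\epsilon)\big)+o(1).$$

Conversely, put $r'=r+\epsilon/4$ and take any set of size $r'N$ with $b\ge m/2+\epsilon$. Then $|b|-|m-b|\ge2\epsilon$. Because $\|Rs_{\mathcal C}\|^2+\|Rs_{\mathcal C^c}\|^2\le5N$, all but $20N/(J_0\epsilon)^2$ of its sites have $|u_i|-|v_i|\ge J_0\epsilon$.

Remove the exceptional sites by Lemma 4 with $\omega=\epsilon/4$. This changes each of $u_i$ and $v_i$ by at most $J_0\epsilon/4+C$, so for large $J_0$ a cluster of size $rN$ remains. Therefore

$$S_N(r)\ge\Sigma_m\big(r',\max(r'm,\,m/2+\epsilon)\big)-H(\epsilon/4)-o(1).$$

The function $\Sigma_m(r,b)$ is uniformly continuous on its compact domain. Choosing $\epsilon$ small proves (b). ∎

Finally, every configuration has $-\mathcal H/N\le J_0m^2/2+1+o(1)$, and the all-up configuration has $-\mathcal H/N=J_0/2+o(1)$. There are only $2^N$ configurations, so w.h.p. a Gibbs sample satisfies $m^2\ge1-2(1+T\ln2)/J_0-o(1)$.
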